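\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\tH}{\widetilde H^s}
\newcommand{\K}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp weighted analytic regularity for the integral fractional Laplacian\\ in polygons, polytopes, and analytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

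\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the Dirichlet problem for $\Ls$ with analytic right-hand side in a bounded open subset of $\R^d$, $d\ge2$. We bound all derivatives of $u$ pointwise by the torsion function, with anisotropic weights and with constants depending only on $d$ and $s$. We also show that $u/\dist(\cdot,\partial\Omega)^s$ is analytic up to every analytic part of the boundary. In curvilinear polygons and in polytopes of any dimension, this gives weighted analytic regularity with the optimal exponent at every vertex, edge, and face. In curved polytopes the same estimates hold with an arbitrarily small loss, which cannot be avoided in general.
\end{abstract}

\section{Introduction}
Let $0<s<1$, and let $\Omega\subset\R^d$, $d\ge2$, be bounded and open. We consider
\begin{equation}\label{eq:problem}
\Ls u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^d\setminus\Omega,
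\end{equation}
where $f$ is analytic in $\overline\Omega$. We seek bounds on the derivatives of $u$ that have analytic growth in the order of differentiation and the exact rate of blow-up at $\partial\Omega$.

Write $\delta=\dist(\cdot,\partial\Omega)$. At a smooth boundary, $u/\delta^s$ is H\"older continuous \cite{ROS} and in fact smooth \cite{Grubb}. On intervals the corresponding quotient is analytic \cite{ABBM}. For polygons, Faustmann, Marcati, Melenk, and Schwab \cite{FMMS} proved $L^2$-estimates of analytic type with vertex and edge weights, and they extended these to three-dimensional polyhedra in \cite{FMMS3}. Both papers start from a regularity shift that holds in every Lipschitz domain (cf.\ \cite{BN}). Their weights therefore do not depend on the angles: at a vertex $\bv$ of a polygon they allow the behavior $|x-\bv|^{s-1/2}$. The true leading exponents at corners have been studied by potential theory \cite{BB,Michalik}, by Mellin analysis \cite{GSS}, and by monotonicity formulas \cite{DFV}. To our knowledge, no estimates of analytic type with these exponents were available.

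The present paper improves on \cite{FMMS,FMMS3} in three ways. First, the estimates are pointwise and all exponents are optimal. Second, the singularity at edges of polygons, and at facets of polytopes, is shown to be exactly a factor $\delta^s$. For example, near a vertex $\bv$ of a polygon and along an adjacent edge,
\[
|\partial^\beta(u/\delta^s)(x)|\le C\gamma^{|\beta|}|\beta|!\;|x-\bv|^{\lambda_\bv-s-|\beta|},
\]
with no edge weight at all. Here $\lambda_\bv>\max\{0,s-1/2\}$ is the exponent of the corner. Third, the dimension is arbitrary and the boundary may be curved. In particular, we obtain the analytic counterpart of the smoothness of $u/\delta^s$, for which we know of no earlier proof in general analytic domains with $d\ge2$.

We work with the nonlocal operator itself and do not use the Caffarelli--Silvestre extension. The proof adapts three known ideas. Tangential analyticity comes from localized translations that depend holomorphically on a parameter. This device goes back at least to \cite{Angenent}; see \cite{KRS} for the fractional thin obstacle problem and \cite{DH} for shape holomorphy of integral operators. The sharp weights come from a comparison with the torsion function, as in the boundary Harnack principle of \cite{Bogdan,BKK}. The factor $\delta^s$ is found by writing $u$ as a Riesz potential of an exterior source and continuing it around the boundary in the complexified normal variable. The resulting jump relation is the one in Carleman's solution of the generalized Abel equation \cite{Carleman}.

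\subsection{Impact on numerical methods}
The exponentially convergent $hp$-methods of \cite{FMMShp,BFMMS} use meshes that are refined anisotropically towards the whole boundary. By Theorem~\ref{thm:polygon}, the quotient $u/\delta^s$ requires only vertex weights, like the solution of a second order problem in a polygon. This suggests trial functions containing the factor $\delta^s$, with refinement towards the vertices alone. Such factorizations are used computationally in \cite{ABBM,BS}. We do not analyze a discretization here.

\subsection{Structure of this text}
Section~\ref{sec:setting} contains the main results. Section~\ref{sec:comparison} compares local solutions with the torsion function. Section~\ref{sec:tangential} treats tangential derivatives, and Section~\ref{sec:factor} the normal direction. The corner exponents and curved polytopes are the subject of Section~\ref{sec:weighted}. Section~\ref{sec:conclusions} concludes, and two auxiliary lemmas are proved in the appendices.

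\subsection{Notation}
Open balls in $\R^d$ and $\C^d$ are denoted by $B_r(x)$ and $\BB_r(x)$. The center is omitted if it is $0$, and a prime indicates dimension $d-1$. We write $x\cdot y=\sum x_iy_i$, also for complex vectors. For a tuple $E=(e_1,\dots,e_p)$ of real unit vectors, $p\ge0$, we put $D_{e}=e\cdot\nabla$ and $D_E=D_{e_1}\cdots D_{e_p}$. Cut-off functions are smooth and take values in $[0,1]$. The positive constants $c,C,\gamma$ may change from line to line but never depend on the order of differentiation. We write $A\simeq B$ if $cA\le B\le CA$.

\section{Setting}\label{sec:setting}
Let $\K(x)=C(d,s)(x\cdot x)^{-d/2-s}$ be the kernel of $\Ls$, and let
\[
a(v,\psi)=\frac12\iint (v(x)-v(y))(\psi(x)-\psi(y))\,\K(x-y)\,dx\,dy .
\]
For an open set $D$, the space $\tH(D)$ is the closure of $C_c^\infty(D)$ in $H^s(\R^d)$. For Lipschitz domains it is the space used in \cite{FMMS}. The weak solution of \eqref{eq:problem} is the function $u\in\tH(\Omega)$ with $a(u,\psi)=\int f\psi$ for all $\psi\in\tH(\Omega)$. We assume throughout that $f$ is real-valued and that, for some $R_0>0$,
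\begin{equation}\label{eq:data}
f\text{ extends holomorphically to }\textstyle\bigcup_{x\in\overline\Omega}\BB_{R_0}(x),\text{ with }|f|\le1 .
\end{equation}
In a Lipschitz domain, every $f$ that is analytic in $\overline\Omega$ satisfies \eqref{eq:data} after multiplication by a constant.

\subsection{The torsion function and the corner exponents}
The \emph{torsion function} $\phi_D$ of a bounded open set $D$ is the solution of \eqref{eq:problem} in $D$ with $f=1$. We abbreviate $\phi=\phi_\Omega$ and $\phi_{x,r}=\phi_{\Omega\cap B_r(x)}$. For a ball, $\phi_{B_r}(x)=c_{d,s}(r^2-|x|^2)_+^s$.

We use the following facts from \cite[Theorem~3.2 and Lemma~3.3]{BB}. For each open Lipschitz cone $K\ne\R^d$ with vertex $0$ there is a continuous function $M_K$, unique up to a constant factor, that is positive and smooth in $K$, vanishes outside $K$, and satisfies $\Ls M_K=0$ in $K$. It is homogeneous of some degree $\lambda(K)\in(0,2s)$. The exponent equals $s$ for a half-space, and it decreases strictly when $K$ is enlarged. We put $M_{\R^d}=1$ and $\lambda(\R^d)=0$.

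\subsection{Main results}
We call $\Omega$ \emph{invariant along $e$} in a ball $B$ if each segment in $B$ parallel to $e$ lies either in $\Omega$ or in its complement. These directions form a linear subspace, because a segment in the span of two of them can be replaced by a staircase in $B$ with the same endpoints. We define
\[
L_e(x)=\sup\{r\le R_0:\ \Omega\text{ is invariant along $e$ in }B_r(x)\},
\]
with $L_e(x)=0$ if there is no such ball. The function $L_e$ is $1$-Lipschitz, and $L_e\ge\min\{\delta,R_0\}$. In a polytope it is the distance to the facets that are not parallel to $e$, truncated at $R_0$.

A point $x_0\in\partial\Omega$ is \emph{analytic at scale $r$} if, in suitable Cartesian coordinates centered at $x_0$,
\[
\Omega\cap B_r=\{x\in B_r:\ x_d>h(x')\},
\]
where $h$ extends holomorphically to $\BB'_r$ with $h(0)=0$ and $|\nabla h|\le1/16$.

\begin{theorem}[arbitrary open sets]\label{thm:main}
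There are $c,C,\gamma>0$, depending only on $d$ and $s$, such that the following holds for every bounded open $\Omega$, every $f$ satisfying \eqref{eq:data}, and every $E=(e_1,\dots,e_p)$.
\begin{enumerate}[(i)]
\item In $\Omega$,
\begin{equation}\label{eq:main1}
|D_Eu|\le C\gamma^pp!\;\phi\;\prod_{i=1}^pL_{e_i}^{-1}.
\end{equation}
\item If $x_0\in\partial\Omega$ is analytic at scale $r\le R_0$, then in $\Omega\cap B_{cr}(x_0)$,
\begin{equation}\label{eq:main2}
\Big|D_E\frac u{\delta^s}\Big|\le C\gamma^pp!\;\frac\phi{\delta^s}\;\prod_{i=1}^p\max\{L_{e_i},r\}^{-1}.
\end{equation}
Moreover, any two values of $\phi/\delta^s$ in this set differ at most by the factor $C$. In particular, $u/\delta^s$ continues analytically across $\partial\Omega$ near $x_0$.
\end{enumerate}
\end{theorem}

The function $\phi$ in these bounds is optimal, since $u=\phi$ for $f=1$. The next two theorems make it explicit.

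A \emph{curvilinear polygon} is a bounded Lipschitz domain in $\R^2$ whose boundary consists of finitely many compact arcs that meet only at their endpoints. Each arc is assumed to be regular and analytic up to and including its endpoints. Let $\Sigma$ be the set of endpoints and $r_\Sigma=\dist(\cdot,\Sigma)$. For $\bv\in\Sigma$ let $r_\bv(x)=|x-\bv|$, and let $\lambda_\bv$ be the exponent of the sector tangent to $\Omega$ at $\bv$.

\begin{theorem}[polygons]\label{thm:polygon}
Let $\Omega$ be a curvilinear polygon and $\Lambda=\prod_{\bv\in\Sigma}r_\bv^{\lambda_\bv-s}$. There are $\xi,C,\gamma>0$, depending only on $s$, $\Omega$, and $R_0$, such that for all $\beta\in\mathbb N_0^2$ and $p=|\beta|$,
\begin{align*}
|\partial^\beta(u/\delta^s)|&\le C\gamma^pp!\;\Lambda\, r_\Sigma^{-p}&&\text{where }\delta<\xi r_\Sigma,\\
|\partial^\beta u|&\le C\gamma^pp!\;\Lambda\, r_\Sigma^{s-p}&&\text{where }\delta\ge\xi r_\Sigma .
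\end{align*}
No exponent $\lambda_\bv$ can be increased, because $\phi\simeq\Lambda\delta^s$ in $\Omega$.
\end{theorem}

\begin{remark}
Let the edges be straight, and let $\omega_{\bv\mathbf e}$ be a vertex-edge neighborhood as in \cite{FMMS}, with $r_{\mathbf e}$ the distance to the edge $\mathbf e$. Integrating \eqref{eq:main1} with $\phi\simeq r_{\mathbf e}^sr_\bv^{\lambda_\bv-s}$ gives
\[
\big\|r_{\mathbf e}^{p_\perp+a}r_\bv^{p_\parallel+b}D_{x_\perp}^{p_\perp}D_{x_\parallel}^{p_\parallel}u\big\|_{L^2(\omega_{\bv\mathbf e})}\le C_{a,b}\gamma^pp!
\quad\text{if}\quad a>-\tfrac12-s,\quad a+b>-1-\lambda_\bv ,
\]
where $p=p_\perp+p_\parallel$. Both conditions are necessary. In vertex neighborhoods, the weight $r_\bv^{p+a}$ is admissible exactly for $a>-1-\lambda_\bv$. Theorem~2.1 of \cite{FMMS} has $-\frac12-s$ in place of $-1-\lambda_\bv$. That theorem and the necessity just stated imply $\lambda_\bv\ge s-\frac12$ for every angle, and strict monotonicity then gives $\lambda_\bv>s-\frac12$ (see also \cite{GSS}). Hence the range of weights is strictly larger at every vertex of every polygon.
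\end{remark}

A \emph{polytope} is a bounded Lipschitz domain in $\R^d$ that is a union of relatively open simplices of a finite triangulation of a larger cube. Now $\Sigma$ denotes the set of boundary points near which $\partial\Omega$ is not flat. It has dimension at most $d-2$. Let $\sigma_0\subset\dots\subset\sigma_d\subset\overline\Omega$ be closed simplices of the triangulation with $\dim\sigma_j=j$ and barycenters $\bc_j$. Put
\begin{equation}\label{eq:flag}
x(t)=\bc_0+\sum_{j=1}^dt_j(\bc_j-\bc_{j-1}),\qquad 1\ge t_1\ge\dots\ge t_d>0 .
\end{equation}
The closures of these finitely many sets cover $\overline\Omega$, and $t_j\simeq\dist(x(t),\sigma_{j-1})$. Let $K_j$ be the tangent cone of $\Omega$ at $\bc_j$, and let $\lambda_j=\lambda(K_j)$.

\begin{theorem}[polytopes]\label{thm:polytope}
Let $\Omega\subset\R^d$ be a polytope. There are $\xi,C,\gamma>0$, depending only on $s$, $R_0$, and the triangulated polytope, such that for all $E=(e_1,\dots,e_p)$,
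\begin{equation}\label{eq:polytope}
\Big|D_E\frac u{\delta^s}\Big|\le C\gamma^pp!\;\frac\phi{\delta^s}\;\prod_{i=1}^p\max\{L_{e_i},r_\Sigma\}^{-1}\qquad\text{where }\delta<\xi r_\Sigma .
\end{equation}
In the coordinates \eqref{eq:flag}, for all $\beta\in\mathbb N_0^d$,
\[
\phi(x(t))\simeq\prod_{j=1}^dt_j^{\lambda_{j-1}-\lambda_j},\qquad
|\partial_t^\beta u(x(t))|\le C\gamma^{|\beta|}|\beta|!\prod_{j=1}^dt_j^{\lambda_{j-1}-\lambda_j-\beta_j}.
\]
\end{theorem}

One would like the same estimates for curved polytopes. This is false for $d\ge3$, but only by an arbitrarily small power.

\begin{theorem}[curved polytopes]\label{thm:curved}
Let $\Omega$ be a bounded Lipschitz domain, and let $\Psi$ be an analytic diffeomorphism near $0$ with $\Psi(0)\in\partial\Omega$ and $D\Psi(0)=I$. Suppose that $\Psi^{-1}(\Omega)$ coincides near $0$ with a polytope $\hO$, and let $\delta$, $r_\Sigma$, $L_e$ refer to $\hO$. Then there are $\xi>0$ and a neighborhood $U$ of $0$ with the following property. For every $\varepsilon>0$, the estimates \eqref{eq:main1} and \eqref{eq:polytope} hold in $\hO\cap U$ for $u\circ\Psi$ and $\phi\circ\Psi$, with $C\gamma^p$ replaced by $C_\varepsilon\gamma_\varepsilon^p\,r_\Sigma^{-\varepsilon}$. For $d\ge3$ this fails in general when $\varepsilon=0$.
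\end{theorem}

The normalization $D\Psi(0)=I$ is no restriction, since linear isomorphisms map polytopes to polytopes.

\section{Comparison with the torsion function}\label{sec:comparison}
In Sections~\ref{sec:comparison}--\ref{sec:factor}, all constants depend only on $d$ and $s$.

We recall some standard facts. If $v\in H^s(\R^d)$ and $|v|\le|w|$ for some $w\in\tH(D)$, then $v\in\tH(D)$. If $D$ is bounded, $a(v,v)<\infty$, $v_+\in\tH(D)$, and $\Ls v\le0$ in $D$, then testing with $v_+$ gives $v\le0$. By this maximum principle, $|u|\le\phi$, the function $\phi_D$ increases with $D$, and $\phi\ge c\delta^{2s}$ in $\Omega$. For a cut-off function $\chi$ we have
\begin{align}
\Ls(\chi v)&=\Ls v+\int(1-\chi(y))v(y)\K(\cdot-y)\,dy\quad\text{in the interior of }\{\chi=1\},\label{eq:cutoff}\\
a(\chi v,\chi v)&=a(v,\chi^2v)+\frac12\iint v(x)v(y)(\chi(x)-\chi(y))^2\K(x-y)\,dx\,dy.\label{eq:cacc}
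\end{align}

The next lemma and part (i) of Lemma~\ref{lem:N} are variational versions of estimates in \cite[Section~3]{BKK}. We include the proofs.

\begin{lemma}\label{lem:upper}
Let $v\in\tH(\Omega)$ satisfy $|\Ls v|\le A$ in $\Omega\cap B_r(x_0)$, and put
\[
A'=A+\int_{|y-x_0|>r/2}|v(y)|\,|y-x_0|^{-d-2s}dy .
\]
Then $|v|\le Cr^{2s}A'$ in $B_{7r/8}(x_0)$, and $|v|\le CA'\phi_{x_0,r}$ in $B_{r/4}(x_0)$.
\end{lemma}
\begin{proof}
We may assume $x_0=0$ and $r=1$. Let $G$ be the convex function with $G(0)=0$ and $G'(t)=\min\{t_+/\epsilon,1\}$. For $0\le\psi\in C_c^\infty(B_1)$, convexity gives
\[
a(G(v),\psi)\le a(v,\psi G'(v))\le A\int\psi ,
\]
because $\psi G'(v)\in\tH(\Omega\cap B_1)$. Letting $\epsilon\to0$, and repeating the argument for $-v$, we find $\Ls v_\pm\le A$ in all of $B_1$. For $15/16<\rho<1$, comparison with the Poisson integral of $B_\rho$ yields
\[
v_\pm(x)\le CA+C\int_{|y|>\rho}\Big(\frac{\rho^2-|x|^2}{|y|^2-\rho^2}\Big)^s\frac{v_\pm(y)}{|x-y|^d}\,dy,\qquad x\in B_{7/8}.
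\]
The average of this kernel over $\rho$ is at most $C|y|^{-d-2s}$ and vanishes for $|y|<15/16$. This proves the first bound.

Next let $\chi\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{2/3}$, and let $\chi_0\in C_c^\infty(B_{3/8})$ equal $1$ on $B_{1/4}$. Consider
\[
w=\pm\chi v-C_1A'(1-\chi_0)-C_2A'\phi_{0,1}.
\]
For large $C_1$, the first bound gives $w\le0$ outside $B_{3/8}$. Since also $w_+\le|v|$, we have $w_+\in\tH(\Omega\cap B_{1/2})$. For large $C_2$, \eqref{eq:cutoff} gives $\Ls w\le0$ in $\Omega\cap B_{1/2}$. Hence $w\le0$, which in $B_{1/4}$ is the second bound.
\end{proof}

For $x_0\in\overline\Omega$, let $\Sc(x_0,r)$ be the set of real-valued $v\in\tH(\Omega)$ such that $\Ls v=g$ in $\Omega\cap B_r(x_0)$ for some bounded holomorphic function $g$ on $\BB_r(x_0)$. We put
\[
\|v\|_{x_0,r}=\sup_{\BB_r(x_0)}|g|+\int\frac{|v(y)|\,dy}{(r+|y-x_0|)^{d+2s}},\qquad
\mu(x_0,r)=\|\phi\|_{x_0,r},\qquad N(v;x_0,r)=\frac{\|v\|_{x_0,r}}{\mu(x_0,r)} .
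\]
The norm is invariant under scaling: $\|r^{-2s}v(x_0+r\,\cdot)\|_{0,1}=\|v\|_{x_0,r}$. The function $\mu$ is nonincreasing in $r$. By \eqref{eq:data} and $|u|\le\phi$, we have $N(u;x_0,r)\le1$ for $r\le R_0$.

\begin{lemma}\label{lem:N}
Let $x_0\in\overline\Omega$ and $r>0$.
\begin{enumerate}[(i)]
\item We have $\phi\ge c\mu(x_0,r)\phi_{x_0,r}$ everywhere, and $\phi\simeq\mu(x_0,r)\phi_{x_0,r}$ in $B_{r/4}(x_0)$.
\item If $v\in\Sc(x_0,r)$, then $|v|\le CN(v;x_0,r)\,\phi$ in $B_{r/4}(x_0)$. Moreover, $N(v;x_0,r')\le CN(v;x_0,r)$ for all $r'\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_0=0$ and $A'=1+\int_{|y|>3r}\phi(y)|y|^{-d-2s}dy$. Choose $\chi\in C_c^\infty(B_{3r})$ equal to $1$ on $B_{2r}$. By \eqref{eq:cutoff}, $\Ls(\chi\phi)\ge cA'$ in $\Omega\cap B_r$, and so $\phi\ge cA'\phi_{0,r}$. Lemma~\ref{lem:upper} with radius $6r$ gives $\phi\le Cr^{2s}A'$ in $B_{3r}$, whence $\mu(0,r)\le CA'$. This proves the lower bound in (i). The upper bound is contained in Lemma~\ref{lem:upper}.

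For (ii), write $N=N(v;0,r)$. Lemma~\ref{lem:upper} and (i) give $|v|\le CN\mu(0,r)\phi_{0,r}\le CN\phi$ in $B_{r/4}$. Splitting the integral in $\|v\|_{0,r'}$ at $|y|=r/4$, we get
\[
\|v\|_{0,r'}\le CN\mu(0,r')+C\|v\|_{0,r}\le CN\mu(0,r').\qedhere
\]
\end{proof}

\section{Local tangential regularity}\label{sec:tangential}
We repeatedly use that
\begin{equation}\label{eq:cone}
\re\big((x-y)\cdot(x-y)\big)\ge|y|^2/2\qquad\text{for }y\in\R^d,\ x\in\C^d,\ |x|\le|y|/4 .
\end{equation}
In this range, $\K(x-y)$ is holomorphic in $x$ and bounded by $C|y|^{-d-2s}$.

\subsection{Complex translations}\label{sec:translations}
Let $v\in\Sc(0,1)$ with $\|v\|_{0,1}\le1$. Fix $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and put $\tilde v=\chi v$. Lemma~\ref{lem:upper} and \eqref{eq:cacc} give $\|\tilde v\|_{H^s}\le C$. By \eqref{eq:cutoff} and \eqref{eq:cone}, $\Ls\tilde v=\tilde g$ in $\Omega\cap B_{1/8}$, where $\tilde g$ is holomorphic on $\BB_{1/8}$ and $|\tilde g|\le C$.

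Let $\Psi:\BB_1\to\C^d$ be holomorphic and real on $B_1$, with $\Psi(0)=0$ and $|D\Psi-I|\le1/16$. Assume that $\Psi^{-1}(\Omega)$ is invariant in $B_{1/2}$ along a subspace $T\subset\R^d$. Fix $\zeta\in C_c^\infty(B_{1/16})$ equal to $1$ on $B_{1/32}$. For small $z\in T+iT$, define $\Phi_z:\R^d\to\C^d$ by
\[
\Phi_z(\Psi(y))=\Psi(y+\zeta(y)z)\quad\text{for }y\in B_{1/2},\qquad \Phi_z(x)=x\quad\text{for all other }x.
\]
This map is holomorphic in $z$, is the identity outside $B_{1/14}$, and satisfies
\begin{equation}\label{eq:Phi}
|D\Phi_z-I|+|D^2\Phi_z|\le C|z| .
\end{equation}
For real $z$ it is a diffeomorphism of $\R^d$ that maps $\Omega$ onto itself. With $J_z=\det D\Phi_z$, let
\[
a_z(w,\psi)=\frac12\iint(w(x)-w(y))(\psi(x)-\psi(y))\,\K(\Phi_z(x)-\Phi_z(y))\,J_z(x)J_z(y)\,dx\,dy .
\]
By \eqref{eq:Phi}, there is $c_0\in(0,1/400)$ such that, for $|z|<c_0$, the quotient of this kernel and $\K(x-y)$ is holomorphic in $z$ and differs from $1$ by at most $1/2$. Hence $a_z$ is a bounded holomorphic family of bilinear forms on the complex space $H^s(\R^d)$, and $\re a_z(\psi,\bar\psi)\ge\frac12a(\psi,\bar\psi)$. For real $z$, a change of variables gives
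\begin{equation}\label{eq:pullback}
a_z(\tilde v\circ\Phi_z,\psi)=a(\tilde v,\psi\circ\Phi_z^{-1})\qquad\text{for all }\psi\in H^s(\R^d).
\end{equation}

\begin{lemma}\label{lem:deform}
If $c_0$ is small enough, the map $z\mapsto v_z=\tilde v\circ\Phi_z$ extends from real $z$ to a holomorphic map from $\{z\in T+iT:|z|<c_0\}$ to $\tH(\Omega\cap B_1)$, with $\|v_z\|_{H^s}\le C$.
\end{lemma}
\begin{proof}
Let $\zeta_0\in C_c^\infty(B_{1/10})$ equal $1$ on $B_{1/12}$. For real $z$ and $\psi\in\tH(\Omega\cap B_1)$, we split $\psi=\zeta_0\psi+(1-\zeta_0)\psi$ in \eqref{eq:pullback}. The second part is unchanged by $\Phi_z^{-1}$, so
\begin{equation}\label{eq:vz}
a_z(v_z,\psi)=\int(\tilde g\circ\Phi_z)\,J_z\,\zeta_0\psi\,dx+a(\tilde v,(1-\zeta_0)\psi).
\end{equation}
For small complex $z$ we have $\Phi_z(B_{1/10})\subset\BB_{1/8}$. The right-hand side is therefore a bounded holomorphic family of functionals of $\psi$. The forms $a_z$ are uniformly coercive on $\tH(\Omega\cap B_1)$. By the Lax--Milgram lemma, \eqref{eq:vz} has a unique solution, which is bounded and holomorphic in $z$. For real $z$ this solution is $\tilde v\circ\Phi_z$.
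\end{proof}

\subsection{Higher order derivatives}
For straight translations, the derivatives of a local solution are again local solutions.

\begin{lemma}\label{lem:tangential}
Let $v\in\Sc(x_0,r)$, and let $\Omega$ be invariant along $e_1,\dots,e_p$ in $B_r(x_0)$. Then there is $V\in\Sc(x_0,r/400)$ with $V=D_Ev$ in $B_{r/50}(x_0)$ and
\[
\|V\|_{x_0,r/400}\le C\gamma^pp!\,r^{-p}\|v\|_{x_0,r}.
\]
\end{lemma}
\begin{proof}
Assume $x_0=0$, $r=1$, and $\|v\|_{0,1}\le1$. We apply Lemma~\ref{lem:deform} with $\Psi=\mathrm{id}$ and $T$ the span of the $e_i$. Let $\zeta_1\in C_c^\infty(B_{1/40})$ equal $1$ on $B_{1/50}$, and put $V_z=\zeta_1v_z$. For real $z$ we have $V_z=\zeta_1\tilde v(\cdot+z)$. Thus \eqref{eq:cutoff} gives, for $x\in\Omega\cap B_{1/400}$,
\[
\Ls V_z(x)=\tilde g(x+z)+\int(1-\zeta_1(y))\,\tilde v(y+z)\,\K(x-y)\,dy .
\]
The bijection $y\mapsto\Phi_z(y)-z$ fixes every point of the support of $\zeta_1$, so it leaves $\zeta_1$ unchanged. Using it as a substitution, we find $\Ls V_z=g_z$ in $\Omega\cap B_{1/400}$, where
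\[
g_z(x)=\tilde g(x+z)+\int(1-\zeta_1(y))\,v_z(y)\,\K\big(x+(1-\zeta(y))z-y\big)\,J_z(y)\,dy .
\]
Only $|y|\ge1/50$ contributes. By \eqref{eq:cone} and Lemma~\ref{lem:deform}, $g_z(x)$ is bounded and holomorphic for $x\in\BB_{1/400}$ and $|z|<c_0$.

Let $V$ be the derivative of $V_z$ with respect to $z$, at $z=0$, in the directions $e_1,\dots,e_p$. Its right-hand side is the same derivative of $g_z$. Cauchy's estimate on the polydisc $\{\sum z_ie_i:|z_i|<c_0/p\}$ bounds both by $C(p/c_0)^p\le C\gamma^pp!$.
\end{proof}

\begin{proposition}\label{prop:mixed}
Let $c_1=400^{-d}$, $x_0\in\overline\Omega$, and $0<r\le R_0$. Assume $L_{e_i}(x_0)\ge r$ for $i=1,\dots,p$. Then there is $V\in\Sc(x_0,c_1r)$ with $V=D_Eu$ in $B_{c_1r}(x_0)$ and
\[
N(V;x_0,c_1r)\le C\gamma^pp!\prod_{i=1}^pL_{e_i}(x_0)^{-1}.
\]
\end{proposition}
\begin{proof}
Let $l_1>\dots>l_k$ be the distinct values among the $L_{e_i}(x_0)$. The subspaces of invariance in the balls $B_{l_j}(x_0)$ are nontrivial and strictly increasing in $j$. Hence $k\le d$.

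Put $r_j=400^{1-j}l_j$ and start from $N(u;x_0,r_1)\le1$. In step $j$ we apply Lemma~\ref{lem:tangential} with radius $r_j$ to the $p_j$ directions with $L_{e_i}(x_0)=l_j$. We then use Lemma~\ref{lem:N}(ii) to pass from the radius $r_j/400$ to $r_{j+1}$, or to $c_1r$ in the last step. Since $\mu$ is nonincreasing, step $j$ multiplies the bound for $N$ by at most $C\gamma^{p_j}p_j!\,l_j^{-p_j}$. Finally, $\prod_jp_j!\le p!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $x_0\in\Omega$, we combine Proposition~\ref{prop:mixed}, for $r=\min\{\delta(x_0),R_0\}$, with Lemma~\ref{lem:N}(ii). This bounds $D_Eu$ almost everywhere in a neighborhood of $x_0$ that does not depend on $E$. The same argument applies to $\phi$. Hence $u$ and $\phi$ are smooth there, and \eqref{eq:main1} holds at $x_0$.
\end{proof}

\section{Factorization at an analytic boundary}\label{sec:factor}
Since $d>2s$, the operator $\Ls$ has the fundamental solution $\mathcal R(x)=c_{d,s}'|x|^{2s-d}$. We first integrate it over the tangential variables. For real $\sigma\neq0$, put
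\[
\kappa(\sigma)=|\sigma|^{2s-1}\quad\text{if }s\ne\tfrac12,\qquad\kappa(\sigma)=\log|\sigma|\quad\text{if }s=\tfrac12 .
\]
Let $\kappa_*$ be the holomorphic extension of $\kappa$ from $(0,\infty)$ to $\C\setminus(-\infty,0]$. Its boundary values satisfy
\begin{equation}\label{eq:jump}
e^{-i\pi s}\kappa_*(\sigma+i0)-e^{i\pi s}\kappa_*(\sigma-i0)=-2i\sin(\pi s)\,\kappa(\sigma),\qquad\sigma\in\R\setminus\{0\}.
\end{equation}
This is trivial for $\sigma>0$. For $\sigma<0$ it follows from $\kappa_*(\sigma\pm i0)=-e^{\pm2\pi is}\kappa(\sigma)$ if $s\ne\frac12$, and from $\kappa_*(\sigma\pm i0)=\kappa(\sigma)\pm i\pi$ if $s=\frac12$.

\begin{lemma}\label{lem:kernel}
Let $h$ be holomorphic on $\BB'_1$ and real on $B'_1$, with $|\nabla h|\le1/16$. Let $R\le1/8$, let $\theta_1\in C_c^\infty(B'_{8R})$ equal $1$ on $B'_{4R}$, and let $b$ be bounded and holomorphic on $\BB'_{8R}$. For $x'\in B'_R$, put
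\[
k(\sigma)=\int_{\R^{d-1}}\theta_1(y')\,b(y')\,\mathcal R\big(x'-y',\,\sigma+h(x')-h(y')\big)\,dy' .
\]
Then $k=\kappa A+B$ for real $0<|\sigma|<R/4$. Here $A$ and $B$ are holomorphic for $|\sigma|<R/4$, depend linearly on $b$, and are bounded by $C_R\sup|b|$.
\end{lemma}
\begin{proof}
Let $\sup|b|\le1$. Write $y'=x'+\rho\omega$ with $\omega\in S^{d-2}$. Then $h(y')-h(x')=\rho\,h_1(\rho,\omega)$, where
\[
h_1(\rho,\omega)=\int_0^1\omega\cdot\nabla h(x'+\vartheta\rho\omega)\,d\vartheta .
\]
The function $h_1$ is holomorphic for $|\rho|<2R$, is bounded by $1/16$, and satisfies $h_1(-\rho,-\omega)=-h_1(\rho,\omega)$. Up to a constant factor,
\[
k(\sigma)=\int_0^\infty\!\!\int_{S^{d-2}}\rho^{2s-2}\big(1+(\sigma/\rho-h_1)^2\big)^{s-d/2}(\theta_1b)(x'+\rho\omega)\,d\omega\,d\rho .
\]
We split the $\rho$-integral at $4|\sigma|$ and at $R$. The part $\rho>R$ is bounded and holomorphic for $|\sigma|<R/4$.

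In the part $\rho<4|\sigma|$, we substitute $\rho=|\sigma|\vartheta$ and replace $\omega$ by $\operatorname{sign}(\sigma)\omega$. This gives
\[
|\sigma|^{2s-1}\int_0^4\!\!\int_{S^{d-2}}\vartheta^{d-2}\big(\vartheta^2+(1-\vartheta h_1(\sigma\vartheta,\omega))^2\big)^{s-d/2}b(x'+\sigma\vartheta\omega)\,d\omega\,d\vartheta .
\]
Since $|\vartheta h_1|\le1/4$, the base of the power has real part at least $1/2$. So the double integral is bounded and holomorphic for $|\sigma|<R/4$.

The remaining part is $\int_{4|\sigma|}^R\rho^{2s-2}P(\rho,\sigma/\rho)\,d\rho$, where
\[
P(X,Y)=\int_{S^{d-2}}\big(1+(Y-h_1(X,\omega))^2\big)^{s-d/2}b(x'+X\omega)\,d\omega .
\]
This function is bounded and holomorphic for $|X|<2R$, $|Y|<1/2$, and $P(-X,-Y)=P(X,Y)$. Hence $P=\sum P_{jl}X^jY^l$, where only terms with even $j-l$ occur and $|P_{jl}|\le C(2R)^{-j}2^l$. With $n=2s-1+j-l$, and because $j-l$ is even,
\[
\sigma^l\int_{4|\sigma|}^R\rho^{n-1}d\rho=\frac{R^n}n\,\sigma^l-|\sigma|^{2s-1}\,\frac{4^n}n\,\sigma^j .
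\]
We have $|n|\ge c$, except when $s=\frac12$ and $j=l$. In that case the expression is $\sigma^j(\log(R/4)-\log|\sigma|)$. The resulting power series are dominated by $C_R\sum_{j,l}2^{-j-l}$ for $|\sigma|<R/4$. For $s=\frac12$, the terms with the factor $|\sigma|^{2s-1}=1$ are included in $B$.
\end{proof}

We shall also use Hardy's inequality. If $V$ vanishes outside $\Omega$, then
\begin{equation}\label{eq:hardy}
a(V,V)\ge\int_\Omega V(x)^2\int_{\R^d\setminus\Omega}\K(x-y)\,dy\,dx ,
\end{equation}
and near a Lipschitz part of $\partial\Omega$ the inner integral is at least $c\delta(x)^{-2s}$.

\begin{proposition}\label{prop:factor}
Let $x_0\in\partial\Omega$ be analytic at scale $r$, and let $v\in\Sc(x_0,r)$. Then $v/\delta^s$ extends from $\Omega\cap B_{cr}(x_0)$ to a holomorphic function on $\BB_{cr}(x_0)$ that is bounded by $Cr^s\|v\|_{x_0,r}$.
\end{proposition}
\begin{proof}
Assume $x_0=0$, $r=1$, and $\|v\|_{0,1}\le1$. We use the notation of Section~\ref{sec:translations} with
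\[
\Psi(x',t)=(x',t+h(x')),\qquad T=\{t=0\}.
\]
A hat denotes composition with $\Psi$. Note that $\det D\Psi=1$ and that $\partial_t$ corresponds to $\partial_{x_d}$. Normal coordinates of the graph are biholomorphic on a ball of fixed size. Hence $\hat\delta/t$ extends holomorphically to some $\BB_c$, with $|\hat\delta/t-1|\le1/2$. It therefore suffices to treat $w=\hat v/t^s$.

\textbf{Step 1} (tangential derivatives). On $B_{1/32}$ we have $\hat v_z=\hat v(\cdot+z)$ for real $z$. Lemma~\ref{lem:deform}, Cauchy's estimate, and \eqref{eq:hardy} give
\begin{equation}\label{eq:wtan}
\|\partial_{x'}^\alpha w\|_{L^2(B_{1/32}\cap\{t>0\})}\le C\gamma^{|\alpha|}|\alpha|!\qquad\text{for all }\alpha\in\mathbb N_0^{d-1}.
\end{equation}

\textbf{Step 2} (the exterior source). Let $\nu=\Ls\tilde v$ on all of $\R^d$, so that $\|\nu\|_{H^{-s}}\le C$. The distribution $n=(\nu-\tilde g)\circ\Psi$ on $B_{1/32}$ vanishes for $t>0$. For $\psi\in C_c^\infty(B_{1/32})$ and real $z$, \eqref{eq:pullback} reads
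\[
\langle\hat\nu,\psi(\cdot-z)\rangle=a_z(v_z,\psi\circ\Psi^{-1}).
\]
The right-hand side is holomorphic for $|z|<c_0$ and bounded by $C\|\psi\|_{H^1}$. Consequently,
\[
\|\partial_{x'}^\alpha n\|_{H^{-1}(B_{1/32})}\le C\gamma^{|\alpha|}|\alpha|! .
\]
On $B'_{1/64}\times I$, with $I=(-\frac1{64},\frac1{64})$, let $m$ be the primitive of $n$ with respect to $t$ that vanishes for $t>0$. Explicitly,
\[
\langle m,\psi_1\otimes\psi_2\rangle=-\Big\langle n,\ \psi_1\otimes\theta_0\int_{-1/64}^t\psi_2\Big\rangle ,
\]
where the cut-off function $\theta_0(t)$ equals $1$ for $t\le1/200$ and $0$ for $t\ge1/100$. Thus
\[
|\langle\partial_{x'}^\alpha m,\psi_1\otimes\psi_2\rangle|\le C\gamma^{|\alpha|}|\alpha|!\,\|\psi_1\|_{H^1}\|\psi_2\|_{L^2}.
\]
By the Sobolev embedding in $x'$ and Taylor's formula, $m=\sum_\alpha m_\alpha(t)(x')^\alpha$ near $x'=0$, with $\|m_\alpha\|_{L^2(I)}\le C\gamma^{|\alpha|}$. So there is $R=R(d,s)\le 2^{-10}$ such that $m(\cdot,t)$ is holomorphic on $\BB'_{8R}$ for almost every $t$, and
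\begin{equation}\label{eq:msup}
\int_I\,\sup_{\BB'_{8R}}|m(\cdot,t)|\,dt\le C .
\end{equation}

\textbf{Step 3} (representation of $v$). Take $\theta_1(x')$ as in Lemma~\ref{lem:kernel}, and let $\theta_2\in C_c^\infty(-R/8,R/8)$ equal $1$ for $|t|\le R/16$. Define $\nu_0$ by
\[
\hat\nu_0=\partial_t(\theta_1\theta_2m)=\theta_1\theta_2n+\theta_1\theta_2'm .
\]
It has compact support, and $\|\nu_0\|_{H^{-s}}\le C$. Since $d>2s$, the function $q=\tilde v-\mathcal R*\nu_0$ has bounded energy and bounded norm in $L^{2d/(d-2s)}(\R^d)$. It solves $\Ls q=\tilde g$ in the full ball $B_{R/32}$. By \eqref{eq:cutoff} and \eqref{eq:cone}, Lemmas~\ref{lem:tangential} and~\ref{lem:upper} apply to $\chi q$, with $B_1$ in place of $\Omega$. They show that $\hat q$ is holomorphic and bounded by $C$ on $\BB_{2\rho}$, for some $\rho=\rho(d,s)\le R/16$.

Let $k_\tau=\kappa A_\tau+B_\tau$ be given by Lemma~\ref{lem:kernel} for $b=\theta_2(\tau)m(\cdot,\tau)$. Because $m$ vanishes for $\tau>0$, we have, for $|x'|,|t|<\rho$,
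\begin{equation}\label{eq:rep}
\hat v=\hat q+\partial_tG,\qquad G(x',t)=\int_{-R/8}^0k_\tau(t-\tau)\,d\tau .
\end{equation}

\textbf{Step 4} (continuation around $t=0$). Fix $x'\in B'_\rho$ such that \eqref{eq:rep} holds as an identity in $t$ and $w(x',\cdot)\in L^2(0,\rho)$. By \eqref{eq:wtan}, almost every $x'$ qualifies. We now suppress $x'$.

Since $\hat v=0$ for $t<0$, there is a primitive $Q$ of $\hat q$ such that
\begin{equation}\label{eq:vanish}
Q+G=0\quad\text{on }(-\rho,0).
\end{equation}
By \eqref{eq:msup}, $\|G\|_{L^1(-\rho,\rho)}\le C$. Hence $|Q|\le C$ on the complex disc $|t|<\rho$. On this disc, slit along $(-\rho,0]$, define the holomorphic function
\[
F(t)=Q(t)+\int_{-R/8}^0\big(\kappa_*A_\tau+B_\tau\big)(t-\tau)\,d\tau .
\]
For $t>0$ we have $F=Q+G$, and therefore $F'=\hat v$.

The functions $\kappa_*(\cdot+iy)$ are bounded in $L^1(-1,1)$ for $|y|<1$, and they converge in this space as $y\to0\pm$. Together with \eqref{eq:msup}, this shows that the $L^1$-norm of $F$ over the disc is at most $C$, and that $F$ has boundary values $F_\pm$ in $L^1_{\rm loc}(-\rho,0)$. The identity \eqref{eq:jump} remains true if $\kappa_*$ and $\kappa$ are both replaced by $1$. Hence, by \eqref{eq:vanish},
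\[
e^{-i\pi s}F_+-e^{i\pi s}F_-=-2i\sin(\pi s)\,(Q+G)=0\quad\text{on }(-\rho,0).
\]
This says that $H(t)=t^{-s}F(t)$ has the same boundary values on both sides of the slit. By Morera's theorem, $H$ is holomorphic for $0<|t|<\rho$. The mean value property gives $|H(t)|\le C|t|^{-2-s}$ for $|t|\le\rho/2$, so $H$ has at most a pole at $0$.

For $t>0$ we have $w=t^{-s}(t^sH)'=H'+sH/t$. Thus $w$ extends meromorphically, and $|w|\le C$ on the circle $|t|=\rho/4$. It has no pole at $0$, because $w\in L^2(0,\rho)$. The maximum principle gives $|w|\le C$ for $|t|\le\rho/4$, and so
\begin{equation}\label{eq:wnormal}
|\partial_t^pw(x',t)|\le C\gamma^pp!\qquad\text{for }0<t<\rho/8\text{ and almost every }x'\in B'_\rho .
\end{equation}

\textbf{Step 5} (joint analyticity). By \eqref{eq:wtan} and \eqref{eq:wnormal}, Lemma~\ref{lem:bernstein} applies to $w$ on a box $(-c,c)^{d-1}\times(0,c)$. So $w$ is holomorphic and bounded by $C$ on a fixed complex neighborhood of the closed box, which contains the origin.
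\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $E'$ consist of the $p'$ vectors $e_i$ with $L_{e_i}(x_0)\ge r$. For these, $D_{e_i}\delta=0$ in $\Omega\cap B_{r/4}(x_0)$. Write $\mu=\mu(x_0,c_1r)$. By Propositions~\ref{prop:mixed} and~\ref{prop:factor}, the function $D_{E'}(u/\delta^s)=(D_{E'}u)/\delta^s$ is holomorphic on $\BB_{2cr}(x_0)$ and bounded there by
\[
C\gamma^{p'}p'!\;r^s\mu\prod_{e\in E'}L_e(x_0)^{-1}.
\]
By Cauchy's estimate, the remaining derivatives contribute a factor $(\gamma/r)^{p-p'}(p-p')!$ on $B_{cr}(x_0)$. On this ball we also have $\max\{L_e,r\}\le2\max\{L_e(x_0),r\}$.

It remains to show that $\phi/\delta^s\simeq r^s\mu$ in $\Omega\cap B_{cr}(x_0)$. The upper bound is Proposition~\ref{prop:factor} for $v=\phi$. For the lower bound, note that $|D^2h|\le C/r$ on $B'_{r/2}$. If $c$ is small, each $x\in\Omega\cap B_{cr}(x_0)$ therefore lies in a ball of radius $\simeq r$ that is contained in $\Omega\cap B_{c_1r}(x_0)$ and touches $\partial\Omega$ at the point nearest to $x$. The formula for the torsion function of a ball gives $\phi_{x_0,c_1r}(x)\ge c\,r^s\delta(x)^s$, and Lemma~\ref{lem:N}(i) completes the proof.
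\end{proof}

\section{Weighted estimates in polygons and polytopes}\label{sec:weighted}
From now on, constants may also depend on the domain and on $R_0$.

\subsection{The torsion function at a corner}
\begin{lemma}\label{lem:M}
Let $D$ be open. Let $M\ge0$ vanish outside $D$ and satisfy $\int M(y)(1+|y|)^{-d-2s}dy<\infty$. Assume that $M$ is continuous in $B_{2r}(x_0)$, that it is smooth with $\Ls M=0$ in $D\cap B_{2r}(x_0)$, and that it does not vanish almost everywhere outside $B_{2r}(x_0)$. Then $M\simeq\phi_{D\cap B_r(x_0)}$ in $B_{r/4}(x_0)$, with constants depending on $M$ and $r$.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(B_{2r}(x_0))$ equal $1$ on $B_{3r/2}(x_0)$, and put $M_\epsilon=(M-\epsilon)_+$. The function $\chi M_\epsilon$ is Lipschitz with compact support in $D$, and $a(M_\epsilon,\chi^2M_\epsilon)\le0$. By \eqref{eq:cacc}, $\chi M_\epsilon$ is bounded in $H^s$ as $\epsilon\to0$. Hence $\chi M\in\tH(D\cap B_{2r}(x_0))$. By \eqref{eq:cutoff}, $\Ls(\chi M)\simeq1$ in $D\cap B_r(x_0)$. The maximum principle gives the lower bound, and Lemma~\ref{lem:upper} the upper bound.
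\end{proof}

\begin{lemma}\label{lem:corner}
Suppose that near $x_0\in\partial\Omega$ the set $\Omega$ is a $C^{1,1}$ domain, or the intersection or union of two such domains whose boundaries meet transversally at $x_0$. Let $K$ be the tangent cone at $x_0$. Then $\phi(x)\simeq|x-x_0|^{\lambda(K)}$ for $x$ near $x_0$, as long as $x-x_0$ stays in a closed subcone of $K\cup\{0\}$.
\end{lemma}
\begin{proof}
Replace each of the $C^{1,1}$ domains by an interior tangent ball at $x_0$, or by the complement of a closed exterior tangent ball. This gives sets $D^-$ and $D^+$ with tangent cone $K$ and with $D^-\subset\Omega\subset D^+$ near $x_0$.

Let $D$ be one of them. The spheres bounding $D$ have a common point $y_0\ne x_0$. The inversion $\mathcal I$ about $y_0$ maps them to hyperplanes, and it maps $D$ to $\mathcal I(x_0)+K'$ with $K'$ congruent to $K$. The Kelvin transform
\[
M(x)=|x-y_0|^{2s-d}M_{K'}(\mathcal I(x)-\mathcal I(x_0))
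\]
satisfies $\Ls M=0$ in $D\setminus\{y_0\}$, see \cite{BZ}. It is integrable near $y_0$ because $\lambda(K)<2s$. For small fixed $r$, Lemma~\ref{lem:M} gives $\phi_{D\cap B_r(x_0)}(x)\simeq M(x)\simeq|x-x_0|^{\lambda(K)}$ for the points $x$ in question. The claim follows from
\[
\phi_{D^-\cap B_r(x_0)}\le\phi_{x_0,r}\le\phi_{D^+\cap B_r(x_0)}
\]
and Lemma~\ref{lem:N}(i).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:polygon} and~\ref{thm:polytope}}
In both settings, every $x_0\in\partial\Omega\setminus\Sigma$ is analytic at scale $c\,r_\Sigma(x_0)\le R_0$. Indeed, by the Lipschitz property, on this scale $\partial\Omega$ is a graph that avoids $\Sigma$. It is thus a piece of a single arc or of a hyperplane, and the arcs are analytic up to their endpoints. For small $\xi$, each $x\in\Omega$ with $\delta(x)<2\xi r_\Sigma(x)$ is therefore covered by Theorem~\ref{thm:main}(ii), with $x_0$ the nearest boundary point and $r\simeq r_\Sigma(x)$.

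\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
By Theorem~\ref{thm:main}, it suffices to show that $\phi\simeq\Lambda\delta^s$. On the set $\{\delta\ge\xi r_\Sigma\}$, this follows from Lemma~\ref{lem:corner} near the vertices and from compactness elsewhere. At any other point $x$, Theorem~\ref{thm:main}(ii) compares $\phi/\delta^s$ with its value at a point of that set on the same normal. The values of $\Lambda$ at the two points are comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Estimate \eqref{eq:polytope} is Theorem~\ref{thm:main}(ii).

Put $t_0=1$, and for the moment allow $t_d=0$. The piecewise linear nodal functions of the triangulation are Lipschitz. Those belonging to the vertices of $\sigma_j$ are at least $t_j/(d+1)$ at $x(t)$. Hence, for $t_j>0$, the ball $B_{ct_j}(x(t))$ meets only open simplices whose closure contains $\sigma_j$. This has two consequences.

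First, $L_e(x(t))\ge ct_j$ for every $e$ parallel to $\sigma_j$, in particular for the direction of $\bc_j-\bc_{j-1}$. So the bound for $\partial_t^\beta u$ follows from \eqref{eq:main1} once the formula for $\phi$ is proved. Applying \eqref{eq:main1} to $\phi$ also gives
\begin{equation}\label{eq:harnack}
|t_j\,\partial_{t_j}\log\phi(x(t))|\le C,\qquad j=1,\dots,d .
\end{equation}

Second, let $x_0=x(t_1,\dots,t_j,0,\dots,0)$ and $r=ct_j$. Then $\Omega$ coincides with $x_0+K_j$ in $B_r(x_0)$. Lemma~\ref{lem:N}(i), scaling, and Lemma~\ref{lem:M} for $M_{K_j}$ give
\[
\phi(x_0+y)\simeq\mu(x_0,r)\,r^{2s}M_{K_j}(y/r)\qquad\text{for }|y|<r/4 .
\]
By homogeneity,
\begin{equation}\label{eq:scaling}
\phi\big(x(t_1,\dots,t_j,\vartheta t_{j+1},\dots,\vartheta t_d)\big)\simeq\vartheta^{\lambda_j}\phi(x(t)),\qquad0<\vartheta\le1,
\end{equation}
provided $t_{j+1}\le c't_j$ for a small constant $c'$. By \eqref{eq:harnack}, multiplying $t_{j+1},\dots,t_d$ by a number in $[c',1]$ changes $\phi$ by a bounded factor. So \eqref{eq:scaling} holds without this proviso.

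We start from $x(1,\dots,1)=\bc_d$ and apply \eqref{eq:scaling} for $j=0,\dots,d-1$ with $\vartheta=t_{j+1}/t_j$. This gives $\phi(x(t))\simeq\prod_{j<d}(t_{j+1}/t_j)^{\lambda_j}$, which is the claim since $\lambda_d=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curved}}
We write $\hat u=u\circ\Psi$ and $\hat\phi=\phi\circ\Psi$. Choose $R\le\min\{R_0,1\}$ so small that $\Psi$ is holomorphic with $|D\Psi-I|\le1/16$ on $\BB_{4R}$, and $\Psi^{-1}(\Omega)=\hO$ in $B_{4R}$. We truncate $L_e$ and $r_\Sigma$ at $R$, which changes them by bounded factors. Let $U=B_{R/4}$, and let $\eta>0$ be a small parameter. Constants without the index $\eta$ do not depend on it.

\textbf{Step 1} (three local estimates). Let $y\in\hO\cap B_R$ and $r=L_e(y)$, so that $r\ge\delta(y)$. We apply Lemma~\ref{lem:deform} at the point $\Psi(y)$, on the scale $r$, with $T=\R e$. Since $\|u\|_{\Psi(y),r}\le Cr^{-2s}$ and $d>2s$, Cauchy's estimate and \eqref{eq:hardy} give
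\begin{equation}\label{eq:crude}
\|\delta^{-s}D_e^p\hat u\|_{L^2(\hO\cap B_{r/32}(y))}\le C\gamma^pp!\,r^{-p}.
\end{equation}
By \eqref{eq:Phi} and $\delta(y)\le r$, the real maps $\Phi_z$, scaled back, satisfy the hypotheses of Lemma~\ref{lem:stability} with parameter $C|z|$. Together with $\hat\phi\ge c\delta^{2s}$, this yields
\begin{equation}\label{eq:slow}
\hat\phi(y+te)\le C\delta(y)^{-C\eta}\hat\phi(y)\qquad\text{for }|t|\le4\eta L_e(y).
\end{equation}
Finally, let $y_0\in\partial\hO\cap B_R$ and $\rho\le R$ be such that $\hO\cap B_\rho(y_0)$ is a half-ball. Then $\Psi(y_0)$ is analytic at scale $c\rho$. The quotient of $\dist(\Psi(\cdot),\partial\Omega)$ and $\delta$ is holomorphic and bounded above and below on that scale. By Theorem~\ref{thm:main}(ii), there is $c_2\in(0,1)$ such that in $\hO\cap B_{c_2\rho}(y_0)$ all values of $\hat\phi/\delta^s$ are comparable, and
\begin{equation}\label{eq:iso}
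|D_E(\hat u/\delta^s)|\le C\gamma^pp!\,\rho^{-p}\,\hat\phi/\delta^s .
\end{equation}

\textbf{Step 2} (an anisotropic box). Fix $x\in\hO\cap U$ and write $\varrho=r_\Sigma(x)$. At any point $x_0$, the subspaces of invariance in the balls $B_r(x_0)$ form a finite chain. So there is an orthonormal basis $b_1,\dots,b_d$ such that each $e$ is a combination of those $b_i$ with $L_{b_i}(x_0)\ge L_e(x_0)$. We distinguish two cases.

\emph{Case A: $\delta(x)\ge\xi\varrho$.} Let $x_0=x$, $r_i=L_{b_i}(x_0)$, $W=\hat u$, $\omega=\hat\phi$, and
\[
Q=\Big\{x_0+\sum t_ib_i:\ |t_i|<\eta r_i\Big\}.
\]

\emph{Case B: $\delta(x)<\xi\varrho$.} Let $x_0$ be the boundary point nearest to $x$. Then $\hO\cap B_\rho(x_0)$ is a half-ball for $\rho=c\varrho$, and we may take $b_d$ to be the inner normal. Let $r_i=L_{b_i}(x_0)\ge\rho$ for $i<d$, and $r_d=c_2\rho/4$. Define $Q$ as before, but with $0<t_d<r_d$. Put $W=\hat u/\delta^s$ and $\omega=\hat\phi/\delta^s$. We fix $\xi$, independently of $\eta$, so that $x\in Q$.

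In both cases $r_i\ge c\varrho$ for all $i$. Let $\eta\le1/(8d)$ and $y=x_0+\sum t_jb_j$ with $|t_j|\le\eta r_j$, where $t_d=0$ in Case B. For $r\le R$, put $y'=x_0+\sum_{r_j<r}t_jb_j$, so that $|y'-x_0|\le r/8$. Then $\hO\cap B_{r/2}(y)$ is a translate of $\hO\cap B_{r/2}(y')$. To see this, add the remaining terms $t_jb_j$ in increasing order of $r_j$. During the move along $b_j$, the ball stays inside $B_{r_j}(x_0)$.

Taking $r=r_i$, we obtain $L_{b_i}\ge r_i/4$ on $\overline Q$, for all $i$ in Case A and for $i<d$ in Case B. Taking $r=\delta(x)$ in Case A gives $\delta\ge\delta(x)/2$ on $\overline Q$. Taking $r=\rho$ in Case B shows that $\hO\cap B_{\rho/2}(y)$ is a half-ball for each $y$ in the base of $Q$.

\textbf{Step 3} (interpolation). We apply \eqref{eq:slow} to one coordinate at a time. In Case B we do so on the face $t_d=r_d$, and then use the comparability of $\omega$ along normals. Since $|W|\le\omega$, this gives
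\[
\sup_Q|W|\le m:=C\varrho^{-C\eta}\omega(x).
\]
Moreover, $c\varrho^{2s}\le\omega\le C\varrho^{-s}$ on $Q$.

Map $Q$ affinely onto $(-1,1)^d$. For each direction $b_i$ to which \eqref{eq:crude} is applied, $Q$ is covered by $C\varrho^{-d}$ of the balls in that estimate, and $|Q|\ge c_\eta\varrho^d$. For the normal direction in Case B we use \eqref{eq:iso} instead. It follows that the transformed function satisfies the hypotheses of Lemma~\ref{lem:bernstein} with $M=m+C_\eta\varrho^{-d}$. Taking $\vartheta=\eta$ in that lemma, we get a holomorphic extension to a neighborhood of the closed cube that is bounded by
\[
C_\eta\,m\,(M/m)^\eta\le C_\eta\,\varrho^{-C\eta}\omega(x).
\]
By Cauchy's estimate,
\[
|D_{b_{i_1}}\cdots D_{b_{i_p}}W(x)|\le C_\eta\gamma_\eta^p\,p!\;\varrho^{-C\eta}\,\omega(x)\,(r_{i_1}\cdots r_{i_p})^{-1}.
\]
We choose $\eta$ with $C\eta\le\varepsilon$ and expand each $e_i$ in the basis. This gives the required form of \eqref{eq:main1} in Case A and of \eqref{eq:polytope} in Case B. In Case B, the form of \eqref{eq:main1} then follows from the Leibniz rule for $\hat u=\delta^sW$. Indeed, $\delta$ is affine near $x$, and for each $e$ either $D_e\delta=0$ or $L_e(x)\le\delta(x)$.

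\textbf{Step 4} (the loss is necessary). Let $d\ge3$, and let $\Omega$ coincide near $0$ with $\{x_1>0,\ x_2>x_1x_3\}$. Take $\Psi(y)=(y_1,y_2+y_1y_3,y_3,\dots,y_d)$, so that $\hO=\{y_1>0,\ y_2>0\}$ near $0$. The opening of the tangent wedge along the edge is $\pi/2-\arctan y_3$. Its exponent $\lambda(y_3)$ is therefore strictly increasing. By Lemma~\ref{lem:corner},
\[
\hat\phi(t,t,y_3,0,\dots,0)\simeq t^{\lambda(y_3)}\quad\text{as }t\to0,
\]
for each small $y_3$. The estimate with $\varepsilon=0$, $f=1$, and $p=1$ would give $|\partial_{y_3}\log\hat\phi|\le C$ near $0$. This would force $\lambda(y_3)$ to be constant. \qed

\section{Conclusions}\label{sec:conclusions}
For analytic data, the derivatives of $u$ are controlled by the torsion function and by the lengths over which the domain is invariant in the directions of differentiation. An analytic part of the boundary contributes only the factor $\delta^s$. Together these facts give the optimal weighted analytic regularity in curvilinear polygons and in polytopes of any dimension. In curved polytopes they give it up to a loss that is unavoidable when a dihedral angle varies along an edge.

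Theorem~\ref{thm:curved} requires an analytic chart onto a polytope. At other singular boundary points, such as the tip of a circular cone or a cusp, Theorem~\ref{thm:main} still applies, but we have not made $\phi$ explicit there. Operators with other kernels are not treated.

\appendix
\section{Separate and joint analyticity}
The following is a quantitative form of Bernstein's theorem on separately analytic functions \cite{Bernstein}.

\begin{lemma}\label{lem:bernstein}
Let $Q=(-1,1)^d$, $0<m\le M$, and $0<\vartheta\le1$. Suppose that $\|W\|_{L^2(Q)}\le m$ and $\|\partial_i^pW\|_{L^2(Q)}\le M\gamma^pp!$ for all $i$ and $p$. Then $W$ extends holomorphically to a complex neighborhood of $\overline Q$, where $|W|\le Cm^{1-\vartheta}M^\vartheta$. The neighborhood and $C$ depend only on $d$, $\gamma$, and $\vartheta$.
\end{lemma}
\begin{proof}
Let $\mathcal E_\rho$ be the ellipse with foci $\pm1$ whose semiaxes have sum $\rho>1$. Regard $W$ as a function of $x_i$ with values in $L^2$ of the other variables. By the one-dimensional Sobolev embedding and Taylor's formula, it extends holomorphically to $\mathcal E_\rho$ for some $\rho=\rho(\gamma)$, with bound $CM$. Truncating its Chebyshev series, we can approximate it by polynomials of degree less than $n$ in $x_i$ with error $CM\rho^{-n}$.

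Hence the coefficients of $W$ in the orthonormal tensor Legendre basis satisfy $|W_k|\le CM\rho^{-k_i}$ for each $i$. We also have $|W_k|\le m$, and so
\[
|W_k|\le Cm^{1-\vartheta}M^\vartheta\rho^{-\vartheta|k|/d}.
\]
The normalized Legendre polynomial of degree $n$ is bounded by $(n+1)^{1/2}\rho_1^n$ on $\mathcal E_{\rho_1}$. With $\rho_1=\rho^{\vartheta/(2d)}$, the series converges on $(\mathcal E_{\rho_1})^d$ and has the asserted bound.
\end{proof}

\section{Stability of the torsion function}
\begin{lemma}\label{lem:stability}
Let $\Omega$ be a bounded Lipschitz domain. There are $\eta_0,C>0$ with the following property. Let $\Phi$ be a smooth diffeomorphism of $\R^d$ with $\Phi(\Omega)=\Omega$, such that $|D\Phi-I|\le\eta\le\eta_0$ in $\R^d$ and $\delta|D^2\Phi|\le\eta$ in $\Omega$. Then $(\phi\circ\Phi)^{1+C\eta}\le C\phi$.
\end{lemma}
\begin{proof}
Let $\psi=\phi\circ\Phi$, fix $x\in\Omega$, and write $\delta=\delta(x)\simeq\delta(\Phi(x))$. By \eqref{eq:main1} for $f=1$, we have $|\nabla\psi|\le C\psi(x)/\delta$ and $|D^2\psi|\le C\psi(x)/\delta^2$ in $B_{\delta/2}(x)$. Lemma~\ref{lem:N}(i), applied at $\Phi(x)$ with radius $\delta(\Phi(x))$, gives
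\[
\int_{|y|>\delta/2}\psi(x+y)|y|^{-d-2s}dy\le C\psi(x)\delta^{-2s}.
\]
We change variables in the integral for $(\Ls\phi)(\Phi(x))=1$. The excluded neighborhoods of $y=0$ are symmetric up to second order, so the principal value is unaffected. We obtain
\[
1-\Ls\psi(x)=\mathrm{p.v.}\int(\psi(x)-\psi(x+y))\,k(y)\,dy,
\]
where $k(y)=\K(\Phi(x+y)-\Phi(x))\det D\Phi(x+y)-\K(y)$. The hypotheses on $\Phi$ give
\[
|k(y)|\le C\eta|y|^{-d-2s}\quad\text{for all }y,\qquad|k(y)-k(-y)|\le C\eta\,\delta^{-1}|y|^{1-d-2s}\quad\text{for }|y|<\delta/2 .
\]
Therefore $\Ls\psi(x)\le1+C_1\eta\,\psi(x)\delta^{-2s}$.

For $0<\epsilon\le1$, convexity and the vanishing of $\psi$ outside $\Omega$ give
\[
\psi(x)^{1+\epsilon}-\psi(y)^{1+\epsilon}\le(1+\epsilon)\psi(x)^\epsilon(\psi(x)-\psi(y))-\epsilon\,\psi(x)^{1+\epsilon}\mathbf 1_{\R^d\setminus\Omega}(y).
\]
We integrate against $\K(x-y)$ and use $\int_{\R^d\setminus\Omega}\K(x-y)\,dy\ge c\delta^{-2s}$. This yields
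\[
\Ls(\psi^{1+\epsilon})(x)\le2\psi(x)^\epsilon+(2C_1\eta-c\epsilon)\,\psi(x)^{1+\epsilon}\delta^{-2s}.
\]
For $\epsilon=2C_1\eta/c$, the right-hand side is at most $C$. Since $\psi^{1+\epsilon}\in\tH(\Omega)$, the maximum principle gives $\psi^{1+\epsilon}\le C\phi$.
\end{proof}

\end{document}
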